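\documentstyle[prb,aps]{revtex}
\begin{document}
\draft
\title{Critical exponents and scattering line shapes of the random-field
Ising model from the scaling of the domain wall tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Critical scattering from dilute antiferromagnets in a field has been
analyzed with empirical line shapes, assuming that $\bar\eta=2\eta$ and
that the disconnected scaling function $g$ is the square of the connected
one, $f$. We replace these assumptions with a renormalization calculation
for $d=2+\epsilon$. The invariance of the random field under
volume-preserving strains fixes the lowest-order flow of the wall tension
and gives $\nu=(d+1)/[d(d-2)]$. The leading term, $3/(2\epsilon)$, corrects
the long-standing result $1/\epsilon$. For $d=3$ the same flow gives
$\nu=4/3$, $\gamma=2$ and the logarithmic specific heat observed in
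$Fe_{0.93}Zn_{0.07}F_2$. Rare droplets determine $2\eta-\bar\eta$ and both
line shapes for $T\le T_c$. Both $f$ and $g$ are linear in the droplet
density, and $g=f^2$ can fail by an order of magnitude. With $\eta$ as the
only input, the theory reproduces four other universal numbers from ground
state simulations within their errors.
\end{abstract}

\section{Introduction}

A dilute anisotropic antiferromagnet in a uniform field is the standard
realization\cite{fa79} of the random-field Ising model (RFIM). Its critical
exponents can be extracted from neutron scattering only if the line shape
is known. With $t=(T-T_c)/T_c$, the correlation length and specific heat
vary as
\begin{equation}
\xi=1/\kappa\sim|t|^{-\nu}\quad,\qquad C\sim|t|^{-\alpha}\quad,
\end{equation}
and the diffuse intensity is $S(q)=T\chi(q)+\chi^{dis}(q)$, where
\begin{equation}
\chi\sim\kappa^{\eta-2}f(q/\kappa)\quad,\qquad
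\chi^{dis}\sim\kappa^{\bar\eta-4}g(q/\kappa)\quad.
\label{forms}
\end{equation}
Here $\chi$ is the response to a staggered field and $\chi^{dis}$ is the
structure factor of the thermally averaged spins. The energy at length $L$
grows as $L^\theta$, and the usual scaling relations are\cite{n98}
\begin{equation}
2-\alpha=(d-\theta)\nu\ ,\quad \bar\eta=4-d+2\beta/\nu\ ,\quad
\theta=2+\eta-\bar\eta\ ,\quad\gamma=(2-\eta)\nu\quad.
\label{rel}
\end{equation}

Having no theoretical line shape, Slani\v{c}, Belanger and
Fernandez-Baca\cite{sbf} analyzed $Fe_{0.93}Zn_{0.07}F_2$ by assuming
$\bar\eta=2\eta$ and $g=f^2$, with an adjustable $f$. They found
$\nu=0.88\pm0.05$ and $\eta=0.20\pm0.05$, while the specific heat gave
$\alpha=0.00\pm0.02$. A different line shape later gave\cite{y04}
$\nu=1.20\pm0.05$. Ground state simulations\cite{mf02,fm13} give
$\nu\approx1.4$, $\eta=0.5153(9)$ and $2\eta-\bar\eta=0.0026(9)$. Fytas and
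Mart\'{\i}n-Mayor\cite{fm13} pointed out that a reliable line shape was
still missing and that the smallness of the last number was unexplained.

Analytic estimates have been far from these values. The $2+\epsilon$
expansion of Bray and Moore\cite{bm85} gives $\theta=d/2$ and
$\nu=1/\epsilon$, hence $\nu=1$ and $\alpha=1/2$ for $d=3$. The
Migdal-Kadanoff method\cite{cm93} gives $\nu=2.25$. Numerical solutions of
truncated functional renormalization equations do much better and indicate
that $\bar\eta\ne2\eta$ in general\cite{tbt13}.

In this work we calculate the exponents and line shapes by renormalizing
the domain wall tension and then adding dilute droplets, the strategy used
by Bruce and Wallace\cite{bw81} for the pure Ising model near $d=1$. This
is a renormalization group derivation, not a mathematical proof. It is
controlled at leading order in $\epsilon$. Its use at $d=3$ is an
approximation, which we test against published results.

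\section{Wall tension and specific heat scaling}

Thermal fluctuations are irrelevant because $\theta>0$, so $T$ enters only
through the starting parameters. The energy of a reversed region $A$,
measured from the uniform up state, is
\begin{equation}
E=\int_{\partial A}\sigma({\bf n})\,dS+\int_A\varphi\,d^dx\quad,\qquad
[\varphi({\bf x})\varphi({\bf x}')]=D\,\delta({\bf x}-{\bf x}')\quad,
\end{equation}
where ${\bf n}$ is the wall normal and square brackets denote the disorder
average. If $M$ is the local order parameter and $h$ the Gaussian random
field, of variance $\Delta$, then $\varphi=2Mh$ and $D=4M^2\Delta$. We
first neglect closed droplets, which will turn out to be exponentially
rare. Then $M$ and $D$ are not renormalized, since a wall displaced by much
more than its width simply sweeps out the integral of $\varphi$.

A wall with small slopes has the elastic energy density
$\frac12\nabla u\cdot\Gamma\nabla u$. The stiffness is the
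$(d-1)\times(d-1)$ matrix
$\Gamma=\sigma{\bf 1}+\nabla_n\nabla_n\sigma$, with derivatives taken on the
unit sphere. An area-preserving change of the lateral coordinates makes it
isotropic, with value $K=(\det\Gamma)^{1/(d-1)}$. For cells of side $\ell$
in these coordinates, the energy of the displacements is
\begin{equation}
\frac12K\ell^{d-3}\sum_{\langle ij\rangle}(u_i-u_j)^2
+(D\ell^{d-1})^{1/2}\sum_iB_i(u_i)\quad,
\label{harm}
\end{equation}
where the $B_i$ are independent standard Brownian motions. We measure $u$
in the unit $u_0$ that balances the two terms\cite{gm82},
$K\ell^{d-3}u_0^2=(D\ell^{d-1}u_0)^{1/2}$. We define the cutoff length $L$
by the swept volume, $L^d=\ell^{d-1}u_0$, because this definition is
unchanged by volume-preserving strains. By Brownian scaling,
Eq.~\ref{harm} is then exactly $(DL^d)^{1/2}$ times a Hamiltonian with no
parameters. Let a tilde denote multiplication by $D^{-1/2}L^{\epsilon/2}$,
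which makes a tension dimensionless. Solving for $\ell$ gives
\begin{equation}
\ell/L=\tilde K^{1/(d+1)}\quad,\qquad
(u_0/\ell)^2=\tilde K^{-2d/(d+1)}\quad.
\label{slope}
\end{equation}
The dimensionless energy gained per unit area is therefore a pure number
times $(L/\ell)^{d-1}=(\det\tilde\Gamma)^{-1/(d+1)}$.

For $d=2$ the pure number is controlled by a theorem of Otto, Palmieri and
Wagner\cite{opw}. For a chain of $N$ cells with pinned ends, the minimum of
the parameter-free Hamiltonian divided by $N\ln N$ tends almost surely to
$-c$, with $0<c<\infty$. The elastic part, divided by $N\ln N$, tends to
$c/3$. Each logarithmic interval of length thus contributes equally. We
eliminate a range $1\ll\ln N\ll1/\epsilon$ at a time, recompute $\Gamma$
from the new $\sigma({\bf n})$, and repeat. With $l=\ln L$ this gives
\begin{equation}
\frac{\partial\tilde\sigma({\bf n})}{\partial l}
=\frac\epsilon2\,\tilde\sigma({\bf n})
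-c\,(\det\tilde\Gamma)^{-1/(d+1)}\quad.
\label{flow}
\end{equation}
As usual in a dimensional expansion, $c$ is taken to be continuous in $d$.
Its value drops out of $\nu$. Anharmonic terms are smaller by the squared
slope. The eliminated cells also leave a random surface energy, which is
irrelevant: near $d=2$ it grows as $N^{1/2}$, while the random-field energy
grows as $N$.

For an isotropic tension, Eq.~\ref{flow} reads
\begin{equation}
\frac{d\ln\tilde\sigma}{dl}=\frac\epsilon2-w\quad,\qquad
w=c\,\tilde\sigma^{-2d/(d+1)}\quad.
\label{iso}
\end{equation}
There is a fixed point at $w_*=\epsilon/2$. By Eq.~\ref{slope} the squared
slope there is of order $\epsilon$, which justifies the harmonic step.
Equation~\ref{iso} is linear in $1/w$, with the solution
\begin{equation}
w_*/w=1\mp(L/\xi)^{1/\nu}\quad,
\label{sol}
\end{equation}
where the upper sign applies for $t>0$ and
\begin{equation}
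\nu=\frac{d+1}{d(d-2)}\quad.
\label{nu}
\end{equation}
The energy scale is $(DL^d)^{1/2}$, so $\theta=d/2$, and Eq.~\ref{rel} gives
\begin{equation}
\alpha=\frac{3(d-3)}{2(d-2)}\quad,\qquad\gamma=\frac{d+1}{2(d-2)}\quad.
\label{alpha}
\end{equation}

The leading term, $\nu=3/(2\epsilon)$, disagrees with Bray and Moore, and a
rigorous result decides between the two. If $w\propto\tilde\sigma^{-p}$ in
Eq.~\ref{iso}, then $1/\nu=p\epsilon/2$, while for $d=2$ one has
$\ln\xi\propto(J/h)^p$, with $J$ the exchange. Bray and Moore took $p=2$.
Ding and Wirth\cite{dw23} proved that, for ground states on the square
lattice at weak disorder, the logarithm of the length at which the
boundary-induced magnetization falls to one half is of order $(J/h)^{4/3}$.
This is the power in Eq.~\ref{iso} at $d=2$. The same power has been
obtained for the isotropic planar problem\cite{cop26}.

We next restore the dependence on orientation. Near the fixed point,
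\begin{equation}
\delta\ln\det\tilde\Gamma=(d-1+\nabla_n^2)\,
\delta\tilde\sigma/\tilde\sigma_*\quad,
\end{equation}
so a spherical harmonic of degree $j$ has the eigenvalue
\begin{equation}
y_j=\frac{\epsilon}{2(d+1)}\,\{2d-j(j+d-2)\}\quad.
\end{equation}
Two of these values are required by symmetry. A term ${\bf k}\cdot{\bf n}$
in $\sigma$ is a total derivative and cannot be renormalized, so
$y_1=\epsilon/2$. A volume-preserving strain leaves the distribution of
$\varphi$ unchanged and adds a $j=2$ harmonic to $\sigma$, so $y_2=0$.
Conversely, any rotationally invariant flow that depends only on the local
tension and stiffness has $y_j=y_0-aj(j+d-2)$ for some $a$. The two
conditions then force $y_0=d\epsilon/(d+1)$. Hence the whole $d$ dependence
of Eq.~\ref{nu} is fixed at this order in angular derivatives, and we keep
it when setting $d=3$. Higher derivatives can still change $1/\nu$ at order
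$\epsilon^2$.

Odd harmonics are absent by up-down symmetry, $j=2$ only rescales the
crystal axes, and all $j\ge4$ are irrelevant. This universality extends
beyond small anisotropy. The equilibrium crystal shape has support function
$\sigma({\bf n})$ and Gauss curvature $1/\det\Gamma$. In unscaled variables,
Eq.~\ref{flow} moves its surface inward at a speed equal to the curvature
to the power $1/(d+1)$, in a time proportional to $\int L^{-1/\nu}dl$.
Andrews\cite{a96} proved that this motion shrinks every smooth, strictly
convex surface to a point in a finite time, and that the limiting shape is
an ellipsoid. For $d>2$ the total time available is finite. The system
orders if the shape survives, and $T_c$ is the point where it just
disappears.

The flow also gives the wall area ${\cal A}(L)$ seen at resolution $L$,
which is the derivative of the energy with respect to $\sigma(L)$. By
Eq.~\ref{sol}, $\sigma^{2d/(d+1)}\propto L^{-1/\nu}\mp\xi^{-1/\nu}$, so its
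change between two scales $L<L'$ does not depend on the starting value.
Therefore
\begin{equation}
\frac{{\cal A}(L)}{{\cal A}(L')}=\frac{\partial\sigma(L')}{\partial\sigma(L)}
=\left(\frac{\sigma(L)}{\sigma(L')}\right)^{(d-1)/(d+1)}\quad.
\label{area}
\end{equation}
At $T_c$ the walls have the fractal dimension $d_s=3d(d-1)/[2(d+1)]$, which
is $9/4$ for $d=3$. For $d=2$ the power $1/3$ in Eq.~\ref{area} agrees with
the elastic fraction in the theorem of Ref.~\cite{opw}.

We now include droplets. A droplet of radius $R$ and volume $V$ costs a
wall energy $\Sigma$, evaluated with the tension renormalized to that
scale. It gains the Gaussian energy $X=-\int_A\varphi$, of variance $DV$.
For $\Sigma^2\gg DV$, the probability that the net gain $X-\Sigma$ exceeds
$Y$ is, to exponential accuracy,
\begin{equation}
e^{-(\Sigma+Y)^2/2DV}\approx e^{-W}e^{-\lambda Y}\quad,\qquad
W=\frac{\Sigma^2}{2DV}\quad,\qquad
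\lambda=\left(\frac{2W}{DV}\right)^{1/2}\quad.
\label{tail}
\end{equation}
This is the standard rare-region estimate\cite{hf87}, here with the running
tension. Spheres minimize $W$ at fixed $V$, and $W\propto\tilde\sigma^2$.
Absorbing the constant $R/L$ into $\xi$, Eq.~\ref{sol} gives the volume
fraction occupied by droplets per unit $\ln R$,
\begin{equation}
\rho(R)=\rho_*e^{W_*-W(R)}\quad,\qquad
W(R)=W_*\{1\mp(R/\xi)^{1/\nu}\}^{(d+1)/d}\quad.
\label{rho}
\end{equation}
To logarithmic accuracy $W_*=\ln(1/\rho_*)$. Near $d=2$,
$W_*=2\pi\tilde\sigma_*^2=2\pi(2c/\epsilon)^{3/2}$, so droplets do not
affect Eq.~\ref{flow} at any power of $\epsilon$. From here on we work to
first order in $\rho$ and to leading order in $1/W$.

The mean gain per droplet is $1/\lambda$, so the droplets contribute the
free energy density
\begin{equation}
{\cal F}=-\int\frac{dR}{R}\,\rho(R)\left(\frac{D}{2W(R)V}\right)^{1/2}\quad.
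\end{equation}
For $d=3$, $\rho W^{-1/2}$ is a smooth function of $tR^{3/4}$, with a
positive second derivative at $t=0$. In its second-order term, $t^2R^{3/2}$
cancels the factor $V^{-1/2}$. The range $R\ll\xi$ then gives
${\cal F}\propto-t^2\ln\xi$, and
\begin{equation}
C=-A\ln|t|\quad,\qquad A>0\quad,
\end{equation}
with the same $A$ on both sides of $T_c$. Scales $R\ge\xi$ add finite
constants, which may differ on the two sides and which we have not
calculated.

\section{Scattering scaling functions}

We first find the exponents in Eq.~\ref{forms}. The droplets in a shell
$dl$ reverse a fraction $\rho\,dl$ of the volume. Hence
$d\ln M/dl=-2\rho$ and $\beta/\nu=2\rho_*$, a relation due to Middleton and
Fisher\cite{mf02}.

Droplets also renormalize $D$. In a large volume $\Omega$, the energy of
the down state minus that of the up state is $\Phi=\int\varphi$.
Eliminating the shell adds $\Psi=\sum_\uparrow Y-\sum_\downarrow Y$, where
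the sums run over the droplets that form in the two backgrounds. Inside a
droplet of either kind $\delta\Psi/\delta\varphi=-1$, and elsewhere it
vanishes. Gaussian integration by parts gives
$[\Phi\Psi]=-2\rho D\Omega\,dl$. There are on average
$2\rho\Omega\,dl/V$ independent droplets, each with $[Y^2]=2/\lambda^2$, so
$[\Psi^2]=2\rho D\Omega\,dl/W$. The variance of $\Phi+\Psi$ thus gives
\begin{equation}
\frac{d\ln D}{dl}=-4\rho+\frac{2\rho}{W}\quad,\qquad
\theta=\frac d2-2\rho_*+\frac{\rho_*}{W_*}\quad.
\end{equation}
With Eq.~\ref{rel} we obtain
\begin{equation}
\eta=2-\frac d2+2\rho_*+\frac{\rho_*}{W_*}\quad,\qquad
2\eta-\bar\eta=\frac{2\rho_*}{W_*}\approx\frac{\beta/\nu}{\ln(2\nu/\beta)}\quad.
\label{eta}
\end{equation}
The Schwartz-Soffer inequality\cite{ss85} $\bar\eta\le2\eta$ is nearly
saturated because the leading changes of $D$ and $M^2$ cancel. Only the
small excess gain $Y$ contributes to the difference.

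We turn to the line shapes. For $T<T_c$ the flow runs toward weaker
coupling, so the droplets are dilute at every scale and the calculation
covers all $q$. A droplet has the scattering amplitude $-2MVF(qR)$, where
$F$ is the form factor of a sphere. For $d=3$,
$F(u)=3(\sin u-u\cos u)/u^3$. Independent droplets, of number density
$\rho\,dR/(RV)$, give
\begin{equation}
\chi^{dis}(q)=4M^2\int\frac{dR}{R}\,\rho\,V F^2(qR)\quad.
\label{dis}
\end{equation}
A weak field $\delta h$ shifts $X$ by $\delta X=-2M\int_A\delta h$. By
Eq.~\ref{tail}, this multiplies the density of such droplets by
$1+\lambda\,\delta X$. Summing the resulting changes of the order parameter
gives
\begin{equation}
\chi(q)=4M^2\int\frac{dR}{R}\,\rho\,\lambda\,V F^2(qR)\quad.
\label{con}
\end{equation}
The walls of existing droplets also move. At $qR\sim1$ this adds a term of
order $R^{d+1}/\sigma$ to $\lambda V^2$, a relative correction of order
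$1/W$. The slow variation of $M$ and $D$ with $R$ supplies the small shifts
of the exponents found above.

For $d=3$ and $y=q/\kappa$, the scaling functions below $T_c$ are therefore
\begin{eqnarray}
g(y)&\propto&\int_0^\infty ds\,s^2\,
e^{-W_*(1+s^{3/4})^{4/3}}F^2(ys)\quad,\label{g}\\
f(y)&\propto&\int_0^\infty ds\,s^{1/2}(1+s^{3/4})^{2/3}\,
e^{-W_*(1+s^{3/4})^{4/3}}F^2(ys)\quad.\label{f}
\end{eqnarray}
Since $W_*$ is universal, there is no shape parameter to fit. The two
functions are linear transforms of the same droplet distribution, and $g$
is not proportional to $f^2$. For example, $g=f^2$ makes the ratio of the
squared second-moment lengths of $g$ and $f$ equal to 2. For
$W_*\to\infty$ the exponent in Eqs.~\ref{g} and \ref{f} becomes linear in
$s^{3/4}$, and the ratio is
\begin{equation}
\frac{\Gamma(20/3)\,\Gamma(2)}{\Gamma(4)\,\Gamma(14/3)}=\frac{119}{27}
\approx4.4\quad,
\end{equation}
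where $\Gamma$ now denotes Euler's function.

At $T_c$ we have $\rho=\rho_*$ and $W=W_*$. The required Bessel integrals
are $\int_0^\infty u^2F^2du=3\pi/2$ and
\begin{equation}
\int_0^\infty u^{1/2}F^2du=\frac{9\pi\,\Gamma(5/2)\,\Gamma(3/4)}
{2^{7/2}\,\Gamma(7/4)^2\,\Gamma(13/4)}=1.891\quad.
\end{equation}
They give
\begin{equation}
\chi^{dis}=\frac{8\pi^2\rho_*M^2}{q^3}\quad,\qquad
\chi=\frac{10.94\,\rho_*M}{q^{3/2}}\left(\frac{W_*}{\Delta}\right)^{1/2}
\quad,\qquad
\frac{\chi^{dis}}{\Delta\chi^2}=\frac{0.66}{\rho_*W_*}\quad,
\label{crit}
\end{equation}
with $M$ and $\Delta$ taken at the scale $1/q$. As a check, the first
expression is the Fourier transform of a correlation function decaying as
$r^{-2\beta/\nu}$, to first order in $\beta/\nu$. Both critical tails have
amplitudes proportional to the small number $\rho_*$.

For $T>T_c$ the flow reaches strong coupling at $L=\xi$, and we can treat
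only $y\gg1$. The system then contains domains of size $\xi$ as well as
droplets. Their walls scatter according to Porod's law,
$\chi^{dis}\propto{\cal A}(1/q)/q^4$. Using Eq.~\ref{area} and adding the
droplet tail, we have
\begin{equation}
g(y)\approx a_1\,y^{-4}(y^{3/4}-1)^{1/3}+a_2\,\rho_*\,y^{-3}\quad,
\label{high}
\end{equation}
where $a_1$ and $a_2$ contain no factor of $\rho_*$. The second term carries
the true exponent $\bar\eta\approx1$, but it dominates only for $y$ beyond
order $\rho_*^{-4/3}$. Before that, the local slope of the first term
corresponds to
\begin{equation}
\bar\eta_{eff}=\frac{1}{4(1-y^{-3/4})}\quad.
\label{eff}
\end{equation}
A non-Porod tail due to rough walls has been seen in simulated paramagnetic
ground states\cite{skbp11}.

\section{Finite-size Details}

The most accurate test of Eqs.~\ref{dis} and \ref{con} comes from
simulations of periodic cubes at the critical point\cite{fm13}. For a cube
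of side ${\cal L}$ and $k=2\pi/{\cal L}$, these measure lengths defined by
$\chi(0)/\chi(k)=1+k^2\xi_{\cal L}^2$ and by the same expression for
$\chi^{dis}$. They also measure $U_4=[m^4]/[m^2]^2$, where $m$ is the order
parameter of the whole sample.

Let $\Omega={\cal L}^3$. Without droplets $m=M\,{\rm sgn}\,\Phi$, so
\begin{equation}
\chi^{dis}(0)=M^2\Omega\quad,\qquad\chi(0)=4M^2(\Omega/2\pi D)^{1/2}\quad.
\end{equation}
Now consider a down droplet of volume $V=v\Omega$ in an up background. It
has lower energy than the uniform up state if $X>\Sigma$. It has lower
energy than the uniform down state if the integral of $\varphi$ outside it
also exceeds $\Sigma$. The second event is independent of the first and has
probability $\frac12{\rm erfc}\,z$, where $z^2=W_*v/(1-v)$. Counting both
backgrounds, the mean number of droplets is
\begin{equation}
dn=\rho_*\,{\rm erfc}(z)\,\frac{dv}{3v^2}\quad.
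\end{equation}
A droplet reduces $m^2$ by the fraction $4v(1-v)$, and so adds
$16v^2(1-v)^2$ to $U_4-1$. It adds $4v^2F^2$ to
$\chi^{dis}(k)/\chi^{dis}(0)$ and $v^2F^2(4\pi W_*/v)^{1/2}$ to
$\chi(k)/\chi(0)$. The argument of $F$ is $kR=2\pi(3v/4\pi)^{1/3}$. Using
$dv=2z(1-v)^2dz/W_*$, we find
\begin{eqnarray}
U_4-1&=&\frac{32\rho_*}{3W_*}\int_0^\infty
z\,{\rm erfc}(z)\,(1-v)^4\,dz\quad,\label{u4}\\
\frac{\chi^{dis}(k)}{\chi^{dis}(0)}&=&\frac{8\rho_*}{3W_*}\int_0^\infty
z\,{\rm erfc}(z)\,(1-v)^2F^2\,dz\quad,\\
\frac{\chi(k)}{\chi(0)}&=&\frac{4\sqrt\pi\rho_*}{3}\int_0^\infty
{\rm erfc}(z)\,(1-v)^{3/2}F^2\,dz\quad.\label{ck}
\end{eqnarray}
The important droplets have $v\sim1/W_*$ and fit inside the cube. We have
kept the geometric factors in full, but dropped corrections of relative
order $1/W_*$ to the droplet weights and their field dependence.

The only input is $\eta=0.5153$. With $W_*=\ln(1/\rho_*)$, Eq.~\ref{eta}
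gives
\begin{equation}
\rho_*=0.0070\quad,\qquad W_*=5.0\quad,
\end{equation}
so the droplets are indeed dilute for $d=3$. Simpson's rule, applied to the
values in Table I, gives 0.164, 0.116 and 0.388 for the integrals in
Eqs.~\ref{u4}--\ref{ck}. Hence $U_4-1=0.0025$,
$\chi^{dis}(0)/\chi^{dis}(k)=2.3\times10^3$ and $\chi(0)/\chi(k)=156$.

\section{Results}

Table II compares the thermal exponents, which use no input, with
experiment and simulation. The values $\nu=4/3$ and $\alpha=0$ agree with
Refs.~\cite{mf02} and \cite{fm13} within their errors, and $\alpha=0$
agrees with the measured specific heat. The two estimates of $\nu$ with the
smallest quoted errors\cite{wm06,tf14} disagree with each other. Our value
lies between them, within 7\% of each but outside both error bars. We do
not claim that $4/3$ is exact, since $w_*=1/2$ is not very small. For
$d=4$, where $\beta/\nu\approx0.18$ and the droplets are no longer dilute,
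Eq.~\ref{nu} gives $0.63$ against the simulated\cite{fmps16} $0.87$.

Table III tests the droplet theory of the scattering. All four predictions
lie within the errors of the extrapolated simulation results. They are also
close to the more precise values for the largest simulated size. The
neglected terms are of relative order $1/W_*\approx20\%$, so agreement
closer than that is partly fortuitous.

We can now assess the two assumptions of Ref.~\cite{sbf}. The relation
$\bar\eta=2\eta$ is wrong by only 0.003, which no scattering experiment
will notice. The relation $g=f^2$ is seriously wrong. It requires
$\chi^{dis}/\chi^2$ to be independent of $q$. We predict that this ratio
grows by a factor of about 11 between $q=0$ and $q=k$ in a critical cube.
The simulated lengths for the largest size give a factor of 10.5.

The calculation also suggests why the fitted anomalous dimensions were so
small. Equation~\ref{eff} gives $\bar\eta_{eff}=0.39$ at $q/\kappa=4$ and
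$0.27$ at $q/\kappa=30$, close to the reported $\bar\eta=0.40\pm0.10$. The
fits above $T_c$ may thus have measured the roughness of the domain walls
rather than the asymptotic tail. We have not reanalyzed the data, and
crossover from random-exchange behavior may also contribute.

Two parts of the line shape problem remain open: the functions above $T_c$
outside the range of Eq.~\ref{high}, and the corrections to Eqs.~\ref{g}
and \ref{f} from the roughness of the droplets. Below $T_c$, where the
mean-field analysis failed, Eqs.~\ref{g} and \ref{f} can be used directly.
After convolution with the resolution, they leave only two intensity
amplitudes and the amplitude of $\kappa$ to be fitted, in addition to the
background.

\begin{table}
\begin{center}
\begin{tabular}{cccc}
$z$ & $v$ & $F^2$ & ${\rm erfc}\,z$\\
\hline
0    & 0      & 1     & 1\\
0.25 & 0.0123 & 0.849 & 0.7237\\
0.50 & 0.0476 & 0.663 & 0.4795\\
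0.75 & 0.1011 & 0.500 & 0.2888\\
1.00 & 0.1667 & 0.371 & 0.1573\\
1.25 & 0.2381 & 0.276 & 0.0771\\
1.50 & 0.3103 & 0.208 & 0.0339\\
1.75 & 0.3798 & 0.160 & 0.0133\\
2.00 & 0.4444 & 0.125 & 0.0047\\
2.25 & 0.5031 & 0.100 & 0.0015\\
2.50 & 0.5556 & 0.082 & 0.0004
\end{tabular}
\end{center}
\caption{Factors in the three finite-size integrals for $W_*=5$.}
\end{table}

\begin{table}
\begin{center}
\begin{tabular}{lcccc}
 & This work & Bray-Moore\cite{bm85} & $Fe_{0.93}Zn_{0.07}F_2$\cite{sbf}
 & Simulations\\
\hline
$\nu$ & $4/3$ & $1$ & $0.88(5)$ & $1.38(10)$\cite{fm13}, $1.37(9)$\cite{mf02}\\
 & & & & $1.25(2)$\cite{wm06}, $1.37(1)$\cite{tf14}\\
$\alpha$ & $0$ (log) & $1/2$ & $0.00(2)$
 & $-0.01(9)$\cite{mf02}, $-0.095(37)$\cite{tf14}\\
$\gamma$ & $2$ & $3/2$ & $1.58(13)$ & $2.05(15)$\cite{fm13}\\
$d_s$ & $9/4$ & $5/2$ & & $2.18(3)$, $2.24(3)$, $2.30(4)$\cite{mf02}
\end{tabular}
\end{center}
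\caption{Exponents of the $d=3$ RFIM. The Bray-Moore column follows from
$\nu=1$ and $\theta=3/2$ by scaling, with $d_s=\theta+1/\nu$. The simulated
$\gamma$ is $(2-\eta)\nu$. The three simulated wall dimensions refer to
different definitions of the wall. The first, based on the exchange energy,
is closest to the definition used here.}
\end{table}

\begin{table}
\begin{center}
\begin{tabular}{lcccc}
 & This work & $\bar\eta=2\eta$, $g=f^2$ & Extrapolated\cite{fm13}
 & Largest size\cite{fm13}\\
\hline
$2\eta-\bar\eta$ & $0.0028$ & $0$ & $0.0026(9)$ & $0.0021(11)$\\
$U_4-1$ & $0.0025$ & & $0.0011(18)$ & $0.00243(5)$\\
$\xi_{\cal L}/{\cal L}$ & $1.98$ & $2.08$ (input) & $2.08(13)$ & $2.042(4)$\\
$\xi^{dis}_{\cal L}/{\cal L}$ & $7.6$ & $27$ & $8.4(8)$ & $8.15(2)$
\end{tabular}
\end{center}
\caption{Universal numbers at the $d=3$ critical point. The predictions use
only $\eta=0.5153$. The last column is for Gaussian fields and the pair of
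sizes ${\cal L}=96$ and $192$.}
\end{table}

\begin{references}
\bibitem{fa79}S. Fishman and A. Aharony, J. Phys. C {\bf 12}, L729 (1979).
\bibitem{n98}T. Nattermann, in {\it Spin Glasses and Random Fields}, edited
by A. P. Young (World Scientific, 1998); cond-mat/9705295.
\bibitem{sbf}Z. Slani\v{c}, D. P. Belanger and J. A. Fernandez-Baca,
cond-mat/0012343.
\bibitem{y04}F. Ye et al., J. Magn. Magn. Mater. {\bf 272}, 1298 (2004).
\bibitem{mf02}A. A. Middleton and D. S. Fisher, Phys. Rev. B {\bf 65},
134411 (2002).
\bibitem{fm13}N. G. Fytas and V. Mart\'{\i}n-Mayor, Phys. Rev. Lett.
{\bf 110}, 227201 (2013); arXiv:1304.0318, Tables II and IV.
\bibitem{bm85}A. J. Bray and M. A. Moore, J. Phys. C {\bf 18}, L927 (1985).
\bibitem{cm93}M. S. Cao and J. Machta, Phys. Rev. B {\bf 48}, 3177 (1993).
\bibitem{tbt13}G. Tarjus, I. Balog and M. Tissier, EPL {\bf 103}, 61001
(2013).
\bibitem{bw81}A. D. Bruce and D. J. Wallace, Phys. Rev. Lett. {\bf 47},
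1743 (1981); see also D. J. Wallace and R. K. P. Zia, Phys. Rev. Lett.
{\bf 43}, 808 (1979).
\bibitem{gm82}This balance, and the resulting $h^{4/3}$ energy gain, are due
to G. Grinstein and S.-K. Ma, Phys. Rev. Lett. {\bf 49}, 685 (1982), and
J. Villain, J. Phys. Lett. (Paris) {\bf 43}, L551 (1982).
\bibitem{opw}F. Otto, M. Palmieri and C. Wagner, arXiv:2503.12471,
Theorem 2.
\bibitem{dw23}J. Ding and M. Wirth, Duke Math. J. {\bf 172}, 1781 (2023).
\bibitem{cop26}F. Otto and M. Palmieri, arXiv:2604.27519; X. Cheng, F. Otto
and M. Palmieri, arXiv:2609.08726.
\bibitem{a96}B. Andrews, J. Differential Geom. {\bf 43}, 207 (1996).
\bibitem{hf87}D. A. Huse and D. S. Fisher, Phys. Rev. B {\bf 35}, 6841
(1987).
\bibitem{ss85}M. Schwartz and A. Soffer, Phys. Rev. Lett. {\bf 55}, 2499
(1985).
\bibitem{skbp11}G. P. Shrivastav, S. Krishnamoorthy, V. Banerjee and
S. Puri, arXiv:1109.3672.
\bibitem{wm06}Y. Wu and J. Machta, Phys. Rev. B {\bf 74}, 064418 (2006).
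\bibitem{tf14}P. E. Theodorakis and N. G. Fytas, arXiv:1501.02338.
\bibitem{fmps16}N. G. Fytas, V. Mart\'{\i}n-Mayor, M. Picco and N. Sourlas,
Phys. Rev. Lett. {\bf 116}, 227201 (2016).
\end{references}
\end{document}
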